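\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\HN}{\mathrm{HN}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{condition}{Condition}

\begin{document}

\title[Multilinear Polynomials in an Unknown Basis]{Recognizing Multilinear Polynomials and Read-Once Determinants in an Unknown Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of deciding whether a polynomial becomes multilinear after an invertible linear change of variables. Kayal gave an efficient algorithm for random instances in 2011 and left the general case open. We prove that, over every field, the problem for cubic forms is polynomial-time equivalent to deciding whether a system of polynomial equations has a solution. In particular, it is NP-complete over finite fields and $\exists\mathbb{R}$-complete over the reals. We obtain the same classification for equivalence to a read-once determinant, although such determinants can be learned efficiently when the basis is known. The proof rests on a structural property of cubic read-once determinants, derived from principal minors of order two. Finally, we show that it is just as hard to distinguish a disguised read-once determinant from a polynomial that, in every basis, is nonlinear in almost all of its variables.
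\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the recognition of structured polynomials that have been hidden by a change of coordinates. Two polynomials $f,g\in\F[x_1,\ldots,x_N]$ are \emph{equivalent} if $g(x)=f(Bx)$ for some invertible matrix $B$ over the field $\F$. The \emph{equivalence testing problem} for a class of polynomials asks whether a given $f$ is equivalent to some member of the class. Such problems arise in the reconstruction of arithmetic circuits, and also in cryptography, where Patarin's authentication scheme \cite{Patarin} relies on the difficulty of undoing a change of basis.

One of the most basic classes is that of \emph{multilinear} polynomials, in which each variable has degree at most one. Kayal \cite{Kayal11} gave a randomized polynomial-time algorithm that undoes a change of basis applied to a random multilinear polynomial, and so broke the corresponding version of Patarin's scheme. That work leaves open whether equivalence to a multilinear polynomial can be tested efficiently for arbitrary inputs. To our knowledge, neither an algorithm nor a hardness result has been found since.

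Efficient tests are known for many particular multilinear polynomials, under suitable assumptions on the field. These include the elementary symmetric polynomials \cite{Kayal11}, the determinant and the permanent \cite{Kayal12}, and iterated matrix multiplication \cite{KNST}. Gupta, Saha and Thankey \cite{GST} treated the whole class of read-once formulas. In the other direction, equivalence testing is NP-hard for sparse polynomials and for polynomials with a bounded number of variables in each monomial \cite{BDSS}, and for read-once oblivious branching programs of prescribed width \cite{RS}. Sparsifying a polynomial by a translation is at least as hard as solving polynomial equations \cite{CGS}. A recent summary of these results appears in \cite{Dewan}.

The determinant, iterated matrix multiplication and read-once formulas all belong to one well-studied class of multilinear polynomials. A \emph{read-once determinant} (ROD) is a polynomial of the form
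$$\det(A_0+x_1A_1+\cdots+x_NA_N),\qquad \rank A_i\le 1\ \text{ for } i\ge 1;$$
see \cite{AJ,ACGGRS}. Up to a translation and a scalar, the nonzero RODs are exactly the generating polynomials of the principal minors of square matrices. Aravind, Chatterjee, Ghosh, Gurjar, Raj and Saha \cite{ACGGRS} recently used the connection with principal minors to learn any ROD, over a large enough field, in randomized polynomial time. Their algorithm works in the given coordinates. We know of no earlier result on the complexity of equivalence testing for this class.

\subsection{Our contributions}

We determine the complexity of equivalence testing for both classes, over every field and in every fixed degree $d\ge 3$. In Section \ref{sec:prelim}, we state the problems formally and reduce them to the solvability of polynomial equations (Proposition \ref{prop:upper}). In Section \ref{sec:pencil}, we encode an arbitrary system of equations in a linear space of matrices. We deduce that testing equivalence to a multilinear polynomial is as hard as solving polynomial equations, already for cubic forms (Theorem \ref{thm:multilinear}). Hence Kayal's algorithm has no worst-case extension unless $\mathrm{NP}\subseteq\mathrm{BPP}$. In Section \ref{sec:cubic}, we characterize the trilinear forms that are equivalent to an ROD, under a nondegeneracy condition (Theorem \ref{thm:trilinear}). This gives the same classification for RODs, even when the input is a multilinear cubic form (Theorem \ref{thm:rod}). In Section \ref{sec:gap}, we show that hardness persists under a strong promise: the input is either equivalent to an ROD, or has degree at most one in no more than $N^{1/2+\varepsilon}$ variables in every basis (Theorem \ref{thm:gap}). It follows that equivalence testing is NP-hard for every class of multilinear polynomials that contains the RODs of degree six.

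\subsection{Notation and Definitions}

Throughout, $\F$ is an arbitrary field and $[n]=\{1,\ldots,n\}$. Polynomials are formal, and a \emph{form} is a homogeneous polynomial. The zero polynomial counts as a form of every degree. We write $\partial_i$ for the derivative in the $i$th variable and $\partial_v=\sum_i v_i\partial_i$. For a multilinear polynomial $g$ and $i\ne j$, let
$$\Delta_{i,j}(g)=\partial_i g\,\partial_j g-g\,\partial_i\partial_j g.$$
A vector $v\in\F^N$ is a \emph{linear direction} of $f$ if $f(x+tv)\in\F[x,t]$ has degree at most one in $t$. The \emph{slice rank} of a cubic form is the least number of linear forms that generate an ideal containing it. Slice rank is invariant under equivalence and does not increase when variables are set to zero.

A \emph{pencil} is a square matrix $A(x)$ whose entries are linear forms in $x=(x_1,\ldots,x_M)$. It is \emph{injective} if $A(\xi)\ne0$ for all nonzero $\xi\in\F^M$. A \emph{rank-one basis} of the pencil is a basis of $\F^M$ all of whose members $\xi$ satisfy $\rank A(\xi)\le 1$.

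The inputs to our decision problems are polynomials of bounded degree, given by the list of all their coefficients. The coefficients are integers, interpreted in $\F$. All reductions are deterministic polynomial-time many-one reductions. We denote by $\HN(\F)$ the problem of deciding whether a finite list of polynomials of degree at most two has a common zero over $\F$. Systems of any fixed degree reduce to this case by introducing variables for products. The problem $\HN(\F)$ is NP-hard for every field, since the equation $s^2=s$ makes a variable Boolean. It is NP-complete when $\F$ is finite and $\exists\mathbb{R}$-complete when $\F=\mathbb{R}$. For $\F=\mathbb{Q}$ it is Hilbert's tenth problem over the rationals.

\section{Linear Directions and Principal Minors}\label{sec:prelim}

Fix a field $\F$ and a degree bound $d$. We consider the following two problems.
\begin{flalign}
&\text{Given $f$ of degree at most $d$, is $f$ equivalent to a multilinear polynomial?}&\tag{ET1}\label{et1}\\
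&\text{Given $f$ of degree at most $d$, is $f$ equivalent to an ROD?}&\tag{ET2}\label{et2}
\end{flalign}
Both classes are closed under translations $x\mapsto x+a$, so allowing invertible affine substitutions would change neither problem.

If $B$ is invertible, then $f(Bx)$ has degree at most one in $x_j$ exactly when the $j$th column of $B$ is a linear direction of $f$. Therefore $f$ is equivalent to a multilinear polynomial if and only if its linear directions span $\F^N$. This observation, phrased in terms of second derivatives, also underlies \cite{Kayal11}.

To treat \eqref{et2}, we use the standard relation between RODs and principal minors (compare \cite{ACGGRS}). Let $g=\det(A_0+\sum_i x_iu_iv_i^T)$ be a nonzero ROD. As $g$ is multilinear, it is nonzero at some point of $\{0,1\}^N$, and after a translation we may assume that $g(0)\ne 0$. Put $X=\diag(x_1,\ldots,x_N)$ and $K_{i,j}=v_i^TA_0^{-1}u_j$. Sylvester's determinant identity gives
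\begin{equation}\label{eqn:normal}
g=g(0)\det(I+XK)=g(0)\sum_{S\subseteq[N]}\det(K_S)\prod_{i\in S}x_i,
\end{equation}
where $K_S$ is the principal submatrix of $K$ indexed by $S$. Conversely, every polynomial of the form \eqref{eqn:normal} is an ROD.

The next lemma is a version of the Desnanot--Jacobi identity. The resulting factorization of $\Delta_{i,j}$ is a familiar tool in the study of determinantal polynomials; see Br\"and\'en \cite{Branden} and Al Ahmadieh and Vinzant \cite{AV}.

\begin{lemma}\label{lm:dodgson}
Let $g$ be as in \eqref{eqn:normal}, and let $H=g\,K(I+XK)^{-1}$. Then the entries of $H$ are multilinear polynomials, and
$$H_{i,i}=\partial_i g,\qquad H_{i,j}H_{j,i}=\Delta_{i,j}(g)\quad\text{for } i\ne j.$$
Consequently, for every ROD $g$, the polynomial $\Delta_{i,j}(g)$ is a product of two multilinear polynomials.
\end{lemma}

\begin{proof}
We have $H=g(0)K\adj(I+XK)$. The variable $x_k$ occurs only in row $k$ of $I+XK$, and with degree at most one, so all minors of this matrix are multilinear. Let $\Gamma=K(I+XK)^{-1}$ and $T=\diag(t_1,\ldots,t_N)$. From $I+(X+T)K=(I+T\Gamma)(I+XK)$ we obtain
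$$g(x+t)=g(x)\det(I+T\Gamma).$$
Comparing the coefficients of $t_i$ and of $t_it_j$ gives
$$\partial_ig=g\,\Gamma_{i,i},\qquad \partial_i\partial_jg=g\,(\Gamma_{i,i}\Gamma_{j,j}-\Gamma_{i,j}\Gamma_{j,i}),$$
and the two identities follow. The last statement is trivial for $g=0$. Otherwise it follows from \eqref{eqn:normal}, since translations preserve multilinearity and commute with $\Delta_{i,j}$.
\end{proof}

Equation \eqref{eqn:normal} involves $2^N$ principal minors, so it does not directly express \eqref{et2} as a small system of equations. When $g$ has bounded degree, the matrix $H$ provides a short certificate.

\begin{proposition}\label{prop:upper}
For every fixed $d$, both \eqref{et1} and \eqref{et2} reduce to $\HN(\F)$.
\end{proposition}

\begin{proof}
For \eqref{et1}, take the entries of two matrices $B,B'$ as unknowns. Require that $BB'=I$ and that every non-multilinear monomial of $f(Bx)$ has coefficient zero.

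For \eqref{et2}, we may assume that $f\neq0$ over $\F$. The unknowns are matrices $B,B',K\in\F^{N\times N}$, a vector $b$, a scalar $c$, and the coefficients of an $N\times N$ matrix $H$ of polynomials of degree at most $2d$. Writing $g(x)=f(Bx+b)$, we require that $g$ be multilinear and that
\begin{equation}\label{eqn:certificate}
BB'=I,\qquad c\,g(0)=1,\qquad H(I+XK)=gK,\qquad H_{i,i}=\partial_ig\ \ (i\in[N]).
\end{equation}
In both cases, comparing coefficients gives a system of bounded degree with $N^{O(d)}$ terms. It remains to show that the second system is correct.

Suppose it has a solution, and let $D=\det(I+XK)$. Then $H=gK(I+XK)^{-1}$, so Lemma \ref{lm:dodgson} applied to $D$ gives $D\,\partial_ig=g\,\partial_iD$. Write $g=g_0+x_ig_1$ and $D=D_0+x_iD_1$, with $g_0,g_1,D_0,D_1$ free of $x_i$. The identity becomes $D_0g_1=g_0D_1$. Since $D_0$ has constant term one, $g/D=g_0/D_0$ does not depend on $x_i$. This holds for every $i$, so $g$ is a scalar multiple of $D$, and hence an ROD.

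Conversely, suppose that $f$ is equivalent to an ROD. Choose $B$, $b$ and $K$ so that $g(0)\ne0$ and \eqref{eqn:normal} holds. Consider the digraph with an arc from $i$ to $j$ whenever $K_{i,j}\ne0$. Each nonzero term in the expansion of a principal minor is a product over directed cycles. We may therefore replace by zero all entries that join different strong components, without changing $g$. Define $H$ as in Lemma \ref{lm:dodgson}. All of \eqref{eqn:certificate} can then be satisfied, provided that the entries of $H$ have degree at most $2d$.

This is clear on the diagonal, and $H_{i,j}=0$ when $i$ and $j$ lie in different components. Let $i\ne j$ lie in the same component, and let $i,k_1,\ldots,k_r,j$ be a shortest directed path from $i$ to $j$. In the $(i,j)$ entry of the power series
$$K(I+XK)^{-1}=\sum_{a\ge0}(-1)^aK(XK)^a,$$
the monomial $x_{k_1}\cdots x_{k_r}$ arises from the walks whose interior vertices are $k_1,\ldots,k_r$ in some order. Any such walk is a shortest path, so it visits these vertices in order of their distance from $i$. Exactly one walk contributes, and therefore $H_{i,j}\ne0$. In the same way $H_{j,i}\ne 0$. By Lemma \ref{lm:dodgson}, $\deg H_{i,j}\le\deg\Delta_{i,j}(g)\le 2d$.
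\end{proof}

All the RODs in our reductions come from one construction.

\begin{lemma}\label{lm:build}
Let $A(x)$ be an $r\times r$ pencil with a rank-one basis, and let $Y$ and $Z$ be $r\times k$ matrices of new, distinct variables. Then $\det\big(Y^TA(x)Z\big)$ is equivalent to an ROD.
\end{lemma}

\begin{proof}
Taking the Schur complement of the lower right $2r\times 2r$ block shows that
$$\det\begin{pmatrix}0&Y^T&0\\0&I&A(x)\\Z&0&I\end{pmatrix}=\det\big(Y^TA(x)Z\big).$$
Each variable of $Y$ and $Z$ occurs in a single entry. When $x$ is expressed in a rank-one basis, each of its coordinates also has a coefficient matrix of rank at most one.
\end{proof}

\section{Rank-One Bases and Multilinear Equivalence}\label{sec:pencil}

In this section we associate a pencil with each system of equations. Encodings of polynomial systems by rank conditions are well established, both for minimum rank problems \cite{BFS} and for tensor rank \cite{SS,Shitov}. The NP-hardness of deciding whether a matrix space has a rank-one basis is noted in \cite{NSU}. We need several further properties of the pencil, so we give a direct construction.

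Let $\Sigma$ be an instance of $\HN(\F)$. After introducing a variable for each quadratic monomial, we may assume that $\Sigma$ has variables $s=(s_1,\ldots,s_n)$, $n\ge1$, and that each equation reads $\ell_1(s)\ell_2(s)=\ell_3(s)$ with $\ell_1,\ell_2,\ell_3$ affine. Take a second list of variables $s'=(s_1',\ldots,s_n')$, and replace $\Sigma$ by the equations
$$s_i\cdot1=1\cdot s_i'\quad(i\in[n]),\qquad\qquad \ell_1(s)\cdot\ell_2(s')=\ell_3(s)\cdot 1.$$
This does not affect solvability. Repeating equations if necessary, we obtain a system of $m\ge8$ equations
\begin{equation}\label{eqn:bilinear}
\alpha_{2k-1}(s)\,\beta_{2k-1}(s')=\alpha_{2k}(s)\,\beta_{2k}(s'),\qquad k\in[m].
\end{equation}
Here the $\alpha_i$ and $\beta_j$ are affine with integer coefficients, each of $s_1,\ldots,s_n$ is one of the $\alpha_i$, and each of $s_1',\ldots,s_n'$ is one of the $\beta_j$.

Let $x$ be the list of variables consisting of $\tau$, $s$, $s'$, $\delta_1,\ldots,\delta_m$, and $w_{i,j}$ for distinct $i,j\in[2m]$, and let $M$ be its length. Let $\hat\alpha_i$ and $\hat\beta_j$ be the linear forms obtained by multiplying the constant terms of $\alpha_i$ and $\beta_j$ by $\tau$. The pencil $A=A_\Sigma(x)$ has rows and columns indexed by $\{0\}\cup[2m]$, and entries
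$$A_{0,0}=\tau,\qquad A_{i,0}=\hat\alpha_i,\qquad A_{0,j}=\hat\beta_j,$$
$$A_{2k-1,2k-1}=A_{2k,2k}=\delta_k,\qquad A_{i,j}=w_{i,j}\quad(i\ne j),$$
for $i,j\in[2m]$ and $k\in[m]$. For $i\in[2m]$, let
$$Q_i(x)=A_{0,0}A_{i,i}-A_{i,0}A_{0,i}$$
be its principal minor on $\{0,i\}$.

\begin{lemma}\label{lm:pencil}
Over every field $\F$, the pencil $A_\Sigma$ is injective and has the following properties.
\begin{enumerate}[(i)]
\item If $\Sigma$ is solvable, then $A_\Sigma$ has a rank-one basis, one member of which has $\tau=1$.
\item If $\Sigma$ is not solvable, then every common zero of $Q_1,\ldots,Q_{2m}$ in $\F^M$ has $\tau=0$. In particular, $A_\Sigma$ has no rank-one basis.
\end{enumerate}
\end{lemma}

\begin{proof}
Each variable is by itself an entry of $A_\Sigma$, so the pencil is injective.

The coordinate vectors of the variables $s_i$, $s_i'$ and $w_{i,j}$ give matrices supported on one column, one row and one entry, respectively. The vector with $\delta_k=w_{2k-1,2k}=w_{2k,2k-1}=1$ and all other coordinates zero gives a $2\times2$ block of ones. These vectors form a basis of the hyperplane $\tau=0$, and their matrices have rank one. If $(s,s')$ solves \eqref{eqn:bilinear}, then the rank-one matrix
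\begin{equation}\label{eqn:outer}
\big(1,\alpha_1(s),\ldots,\alpha_{2m}(s)\big)^T\big(1,\beta_1(s'),\ldots,\beta_{2m}(s')\big)
\end{equation}
has equal entries in positions $(2k-1,2k-1)$ and $(2k,2k)$ for each $k$. It is therefore the value of the pencil at a point with $\tau=1$, and this point completes the basis. This proves (i).

Suppose that the $Q_i$ have a common zero with $\tau\ne0$, and scale it so that $\tau=1$. Then $A_{i,i}=\alpha_i(s)\beta_i(s')$ for all $i\in[2m]$. Both sides of the $k$th equation in \eqref{eqn:bilinear} equal $\delta_k$, so $\Sigma$ is solvable. The $Q_i$ vanish wherever the pencil has rank at most one, and (ii) follows.
\end{proof}

This lemma is enough to settle \eqref{et1}.

\begin{theorem}\label{thm:multilinear}
For every field $\F$ and every fixed $d\ge3$, problem \eqref{et1} is polynomial-time equivalent to $\HN(\F)$. This remains true when the inputs are restricted to cubic forms.
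\end{theorem}

\begin{proof}
By Proposition \ref{prop:upper}, it suffices to reduce $\HN(\F)$ to \eqref{et1}. Given $\Sigma$, take new variables $y_1,\ldots,y_{2m}$ and let
$$f(x,y)=\sum_{i=1}^{2m}y_i\,Q_i(x).$$
Every vector $(0,\eta)$ is a linear direction of $f$. So is every vector $(\xi,0)$ with $\rank A_\Sigma(\xi)\le1$, since the coefficient of $t^2$ in $Q_i(x+t\xi)$ is $Q_i(\xi)=0$. If $\Sigma$ is solvable, these vectors span the whole space by Lemma \ref{lm:pencil}(i).

Now let $(\xi,\eta)$ be any linear direction of $f$. The coefficient of $t^2$ in $f(t\xi,y+t\eta)$ is $\sum_iy_iQ_i(\xi)$, so $Q_i(\xi)=0$ for all $i$. If $\Sigma$ is not solvable, Lemma \ref{lm:pencil}(ii) places every linear direction in the hyperplane $\tau=0$. Hence $f$ is equivalent to a multilinear polynomial if and only if $\Sigma$ is solvable.
\end{proof}

The situation in degree two is different. The linear directions of a quadratic form are its zeros. In characteristic other than two, the zeros of a nonzero quadratic form span the space exactly when its nondegenerate part is isotropic. This can be decided in polynomial time over $\mathbb{R}$, over $\mathbb{C}$, and over finite fields of odd order.

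\section{The Structure of Cubic Read-Once Determinants}\label{sec:cubic}

We now turn to \eqref{et2}. Our hard instances are trilinear forms $y^TA(x)z$. They are already multilinear, so the obstruction of Section \ref{sec:pencil} does not apply. We use the factorization in Lemma \ref{lm:dodgson} instead. Say that a quadratic form \emph{splits} if it is a product of two linear forms over $\F$.

\begin{lemma}\label{lm:split}
Let $g$ be a cubic form of slice rank at least eight which is an ROD. Then every monomial of $g$ contains a variable $x_i$ such that $\partial_ig$ splits.
\end{lemma}

\begin{proof}
Since $g$ is multilinear, we may assume that the monomial is $x_1x_2x_3$. Write
$$g=x_1x_2\,\ell+x_1S+x_2P+R,$$
where $\ell,S,P,R$ are multilinear forms in $x_3,\ldots,x_N$ of degrees $1,2,2,3$. The coefficient $c$ of $x_3$ in $\ell$ is nonzero. If $\ell$ divides $S$, then $\partial_1g=x_2\ell+S$ splits. If $\ell$ divides $P$, then $\partial_2g=x_1\ell+P$ splits. Assume that $\ell$ divides neither. Then
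$$\Delta_{1,2}(g)=SP-\ell R$$
is not divisible by $\ell$, and so is a nonzero quartic form. By Lemma \ref{lm:dodgson}, it equals $qq'$ for some multilinear polynomials $q$ and $q'$. These are necessarily forms, and we may assume that $\deg q\le 2$.

Suppose first that $\deg q=0$. Then $SP-\ell R$ is multilinear, so its coefficient of $x_3^2$ vanishes. That is, $\partial_3S\,\partial_3P=c\,\partial_3R$. It follows that
$$\partial_3g=c\,x_1x_2+x_1\partial_3S+x_2\partial_3P+\partial_3R=c^{-1}(cx_1+\partial_3P)(cx_2+\partial_3S)$$
splits, as required.

It remains to rule out $\deg q\in\{1,2\}$. Because $c\ne 0$, division by $\ell$ writes each form $E$ of positive degree as $E_0+\ell E_1$, where $E_0$ is a form of the same degree that is free of $x_3$, and $E_1$ is a form of degree one less. Apply this to $S,P,q,q'$ in the identity $\ell R=SP-qq'$. The polynomial $S_0P_0-q_0q_0'$ is then divisible by $\ell$ and free of $x_3$, so it is zero. Dividing the remaining terms by $\ell$ gives
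\begin{equation}\label{eqn:R}
R\equiv S_1P_0+S_0P_1-q_1q_0'-q_0q_1'\pmod{\ell}.
\end{equation}
Note that $S_1$ and $P_1$ are linear forms.

If $\deg q=2$, then $q_1$ and $q_1'$ are linear as well, and \eqref{eqn:R} shows that $R$ lies in the ideal $(\ell,S_1,P_1,q_1,q_1')$.

If $\deg q=1$, then $q_0$ is a linear factor of $S_0P_0\ne0$. By symmetry we may assume that $S_0=q_0e$ for a linear form $e$. Then $q_0'=eP_0$, and \eqref{eqn:R} shows that $R$ lies in the ideal $(\ell,S_1,P_1,e,q_0)$.

In both cases, $g$ lies in the ideal generated by $x_1$, $x_2$ and five further linear forms. This contradicts the assumption on its slice rank.
\end{proof}

We apply the lemma to trilinear forms that are nondegenerate in the following sense.

\begin{condition}\label{cond:nondeg}
The pencil $A(x)$ is injective, and
\begin{enumerate}[(i)]
\item the cubic form $y^TA(x)z$ has slice rank at least eight;
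\item for all nonzero vectors $\eta$ and $\zeta$ over $\F$, the bilinear forms $\eta^TA(x)z$ and $y^TA(x)\zeta$ have rank at least two.
\end{enumerate}
\end{condition}

In the next theorem, the change of basis may mix the variables $x$, $y$ and $z$ arbitrarily.

\begin{theorem}\label{thm:trilinear}
Let $A(x)$ satisfy Condition \ref{cond:nondeg}. Then $g=y^TA(x)z$ is equivalent to an ROD if and only if $A(x)$ has a rank-one basis.
\end{theorem}

\begin{proof}
Sufficiency is Lemma \ref{lm:build} with $k=1$. For necessity, let $N$ be the total number of variables, and suppose that $g\circ B$ is an ROD for some invertible $B$. Call a column $v$ of $B$ \emph{split} if $\partial_vg$ splits. If $v$ is the $j$th column, then $\partial_j(g\circ B)=(\partial_vg)\circ B$, so $v$ is split exactly when $\partial_j(g\circ B)$ splits. Let $W$ be the span of the split columns and $U$ the span of the others, so that $\F^N=W\oplus U$. By Lemma \ref{lm:split}, every monomial of $g\circ B$ contains a variable whose column is split. Hence $g$ vanishes on $U$.

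Let $v=(\xi,\eta,\zeta)$ be a split column. We have
$$\partial_vg=y^TA(\xi)z+\eta^TA(x)z+y^TA(x)\zeta.$$
A bilinear form that splits has rank at most one, because the factors of a nonzero bihomogeneous polynomial are bihomogeneous. Setting $y=0$ shows that $\eta^TA(x)z$ splits, so $\eta=0$ by Condition \ref{cond:nondeg}(ii). Setting $z=0$ gives $\zeta=0$ in the same way. Then $y^TA(\xi)z$ splits, so $\rank A(\xi)\le1$. Thus $W$ lies in the subspace $V$ of vectors $(\xi,0,0)$, and it suffices to prove that $W=V$.

Since $W\subseteq V$, we have $V=W\oplus(U\cap V)$. Let $(\xi,0,0)\in U\cap V$, and let $\eta$ and $\zeta$ be arbitrary. As $U+V=\F^N$, there is some $\xi'$ with $(\xi',\eta,\zeta)\in U$. Then $(\xi'+\xi,\eta,\zeta)\in U$ as well, and
$$\eta^TA(\xi)\zeta=g(\xi'+\xi,\eta,\zeta)-g(\xi',\eta,\zeta)=0.$$
Hence $A(\xi)=0$, and $\xi=0$ by injectivity. So $W=V$, and the split columns give a rank-one basis.
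\end{proof}

\begin{theorem}\label{thm:rod}
For every field $\F$ and every fixed $d\ge3$, problem \eqref{et2} is polynomial-time equivalent to $\HN(\F)$. This remains true when the inputs are restricted to trilinear forms.
\end{theorem}

\begin{proof}
Given $\Sigma$, output $g=y^TA_\Sigma(x)z$. By Proposition \ref{prop:upper}, Lemma \ref{lm:pencil} and Theorem \ref{thm:trilinear}, we only need to check parts (i) and (ii) of Condition \ref{cond:nondeg}.

For (i), we use the standard comparison of slice rank with the singular locus. Setting variables to zero turns $g$ into the form
$$p=\sum_{k=1}^m w_{2k-1,2k}\,y_{2k-1}\,z_{2k}$$
in $3m$ variables. Suppose that $p=\sum_{a=1}^r\ell_aE_a$, with $\ell_a$ linear and $E_a$ quadratic forms. Over the algebraic closure of $\F$, the gradient of $p$ vanishes on the common zero set of the $\ell_a$ and $E_a$, which has dimension at least $3m-2r$. On the other hand, the gradient vanishes only where at most one variable in each of the $m$ monomials is nonzero, and this set has dimension $m$. Hence $r\ge m\ge8$.

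For (ii), let $\eta\ne0$. Suppose that $\eta_i\ne0$ for some $i\in[2m]$, and choose distinct $j,j'\in[2m]\setminus\{i\}$. Setting all $x$ variables other than $w_{i,j}$ and $w_{i,j'}$ to zero turns $\eta^TA_\Sigma(x)z$ into $\eta_i(w_{i,j}z_j+w_{i,j'}z_{j'})$, which has rank two. Otherwise, only $\eta_0$ is nonzero. Choose $j$ with $\beta_j=s_1'$. Setting all variables other than $\tau,s_1',z_0,z_j$ to zero leaves $\eta_0(\tau z_0+s_1'z_j)$, which again has rank two. The argument for $\zeta$ is the same, with rows and columns exchanged and $s_1$ in place of $s_1'$.
\end{proof}

Neither (i) nor (ii) of Condition \ref{cond:nondeg} can be omitted from Theorem \ref{thm:trilinear}, although we have not tried to optimize the constant eight.

\begin{example}
The determinant of the $3\times3$ matrix with columns $x,y,z$ is an ROD. It equals $y^TA(x)z$, where $A(x)$ ranges over the alternating $3\times 3$ matrices. Every nonzero matrix of this kind has rank two, so the pencil has no rank-one basis. By the symmetry among $x$, $y$ and $z$, it satisfies (ii). However, the slice rank is at most three.

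The form $\sum_{k=1}^8x_k(y_{2k-1}z_{2k-1}+y_{2k}z_{2k})$ is also an ROD, by the construction in Lemma \ref{lm:build} with the roles of $x$ and $y$ exchanged. It satisfies (i) by the argument in the proof of Theorem \ref{thm:rod}. Its pencil is $\diag(x_1,x_1,\ldots,x_8,x_8)$, which has no rank-one basis. Here (ii) fails.
\end{example}

\section{Hardness of Approximation}\label{sec:gap}

The proof of Theorem \ref{thm:multilinear} only confines the linear directions of a negative instance to a hyperplane. One might therefore still hope to find a basis in which most variables have degree at most one. Let $\lambda(f)$ be the dimension of the span of the linear directions of $f$. Equivalently, $\lambda(f)$ is the largest number of variables of degree at most one in a polynomial equivalent to $f$. The following theorem shows that $\lambda$ is hard to approximate.

\begin{theorem}\label{thm:gap}
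Fix $0<\varepsilon\le1/2$. Over every field $\F$, the problem $\HN(\F)$ reduces to each of the following promise problems, where $N$ denotes the number of variables of $f$.
\begin{enumerate}[(i)]
\item Given a form $f$ of degree six, distinguish the case that $f$ is equivalent to an ROD from the case that $\lambda(f)\le N^{1/2+\varepsilon}$.
\item Given a form $f$ of degree $\lceil2/\varepsilon\rceil+2$, distinguish the case that $f$ is equivalent to a multilinear polynomial from the case that $\lambda(f)\le N^{\varepsilon}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts we add many new variables $u$ that must vanish whenever $\tau$ does.

For (i), we may assume that $1/(2\varepsilon)$ is an integer, by decreasing $\varepsilon$. Let $c=M+12m+8$ and $L=(2c)^{1/(2\varepsilon)}$, and let $J$ be a set of $L$ new indices. Extend $A_\Sigma$ to a pencil $\tilde A(\tilde x)$ with index set $\{0\}\cup[2m]\cup J$, as follows. Take $L(L+1)/2$ new variables $u_{p,q}=u_{q,p}$, for $p,q\in J$, and put
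$$\tilde A_{p,q}=u_{p,q},\qquad \tilde A_{0,p}=\tilde A_{p,0}=u_{p,p}.$$
Fill the $4mL$ remaining positions $(i,p)$ and $(p,i)$, for $i\in[2m]$ and $p\in J$, with distinct new variables. Let $Y$ and $Z$ be $(2m+1+L)\times2$ matrices of further variables, and let
$$f(\tilde x,Y,Z)=\det\big(Y^T\tilde A(\tilde x)Z\big).$$
This is a form of degree six, and it can be written down in polynomial time.

Suppose that $\Sigma$ is solvable. The subspace $\tau=0$, $u=0$ has a basis of vectors whose matrices have rank one: take those from the proof of Lemma \ref{lm:pencil}, together with the coordinate vectors of the $4mL$ free entries. For each $T\subseteq J$, append the indicator vector of $T$ to both factors in \eqref{eqn:outer}. The resulting rank-one matrix is a value of $\tilde A$ at which $\tau=1$, and at which $u_{p,q}$ equals one if $p,q\in T$ and zero otherwise. As $T$ ranges over the sets of size at most two, the vectors $(\tau,u)$ so obtained form a unitriangular matrix when ordered by $|T|$. Hence $\tilde A$ has a rank-one basis, and $f$ is equivalent to an ROD by Lemma \ref{lm:build}.

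Suppose that $\Sigma$ is not solvable, and let $(\xi,Y_0,Z_0)$ be a linear direction of $f$. The coefficient of $t^2$ in $f(t\xi,Y+tY_0,Z+tZ_0)$ is $\det(Y^T\tilde A(\xi)Z)$, which must therefore be the zero polynomial. Substituting coordinate vectors for the columns of $Y$ and $Z$ shows that all $2\times2$ minors of $\tilde A(\xi)$ vanish. By Lemma \ref{lm:pencil}(ii), $\xi$ has $\tau=0$. The principal minor on $\{0,p\}$ then equals $-u_{p,p}^2$, so $u_{p,p}=0$ for all $p\in J$. The principal minor on $\{p,q\}$ then equals $-u_{p,q}^2$, so $u=0$. Counting the variables other than $u$ gives
$$\lambda(f)\le M+4mL+4(2m+1+L)\le cL.$$
Since $N\ge L^2/2$, we have $N^{1/2+\varepsilon}\ge L^{1+2\varepsilon}/2= cL$. This proves (i).

For (ii), let $D=\lceil2/\varepsilon\rceil$ and $r=\max\{M,D+1\}$, and note that $M\ge2m$. Take $D$ groups of $r$ new variables $y$. Let $\mu_1(y),\ldots,\mu_{r^D}(y)$ be the monomials that contain exactly one variable from each group. For $2m<i\le r^D$, take a new variable $u_i$ and put $Q_i=u_i(u_i-\tau)$. Define
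$$f(x,u,y)=\sum_{i=1}^{r^D}\mu_i(y)\,Q_i(x,u).$$
This form has degree $D+2$ and $N=M+(r^D-2m)+Dr\ge r^D$ variables.

The coordinate vectors of the $y$ variables are linear directions, and so is $(\xi,\omega,0)$ whenever $(\xi,\omega)$ is a common zero of all the $Q_i$. Suppose that $\Sigma$ is solvable, and take the basis from Lemma \ref{lm:pencil}(i), with member $\xi^*$ having $\tau=1$. The common zeros include $(\xi,0)$ for each basis vector $\xi$, and $(\xi^*,e)$ for each coordinate vector $e$ of the $u$ variables. These span the space of the variables $(x,u)$, so $f$ is equivalent to a multilinear polynomial.

Suppose that $\Sigma$ is not solvable, and let $(\xi,\omega,\eta)$ be a linear direction. The coefficient of $t^2$ in $f(t\xi,t\omega,y+t\eta)$ is $\sum_i\mu_i(y)Q_i(\xi,\omega)$. The monomials $\mu_i$ are distinct, so all the $Q_i$ vanish at $(\xi,\omega)$. Lemma \ref{lm:pencil}(ii) gives $\tau=0$, and then $\omega_i^2=0$ for all $i$. Therefore
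$$\lambda(f)\le M+Dr\le r^2\le N^{2/D}\le N^\varepsilon.\qedhere$$
\end{proof}

The negative instances constructed for part (i) are not equivalent to any multilinear polynomial, while the positive instances are equivalent to RODs of degree six. The same reduction therefore shows that equivalence testing is $\HN(\F)$-hard for every class of multilinear polynomials that contains these RODs.

\end{document}
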